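\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\Pow}{\mathsf{Pow}}
\newcommand{\CZF}{\mathrm{CZF}}
\newcommand{\LI}{\mathrm{LI}}
\newcommand{\Hom}{\mathit{Hom}}
\newcommand{\RI}{\mathcal{R}}
\newcommand{\dn}{{\Downarrow}}
\newcommand{\sub}{\subseteq}

\begin{document}
\title[The constructive compact regular reflection]{The extension property for classes of maps and the constructive compact regular reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Working in Constructive Set Theory (CST) without choice, G.~Curi proved that every set-indexed family of maps from a strongly regular locale to compact regular locales extends to a single compactification. He asked whether the compact regular reflection exists in non-trivial cases, and for which locales it exists. In this article the extension theorem is carried over to arbitrary classes of maps on arbitrary locales: simultaneous extension is possible exactly when one set of opens separates all the maps in the class. Both questions are then answered. A locale has a compact regular reflection if and only if a set of opens separates the interpolative part of its well-inside relation, and every set-presented locale satisfies this condition. Finally, the known criterion for Stone-\v{C}ech compactification is shown not to transfer. Relative to a proper class of inaccessible cardinals, it is consistent with CST that a strongly regular locale has only a set of maps into $[0,1]$ and has no compact regular reflection.
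\end{abstract}

\keywords{Compactifications, locales, compact regular reflection, Fullness, coinductive definitions, Kripke models, Constructive Set Theory.}
\subjclass{06D22, 54D35, 03F65, 03E25, 03E35}

\maketitle

\section*{Introduction}

In a topos, all the maps from a locale $L$ to compact regular locales factor through one of them, the compact regular reflection of $L$ \cite{BM,BP}. The construction uses ideals of the whole frame of $L$. It is therefore unavailable in Constructive Set Theory (CST), where frames are classes. The obstacle is a real one: the reflection of a non-degenerate Boolean locale cannot be proved to exist in CST \cite{Cu10,Cu21}.

Curi \cite{Cu21} obtained an approximation to the reflection. Given a strongly regular locale and a \emph{set-indexed} family of maps with compact regular codomains, he constructs a compactification to which they all extend (Theorem 4.6). From this construction he deduces that each compactification $k$ is the least one extending a certain class $\mathcal C_k$ of maps (Corollary 4.9). The reflection itself would require extending a proper class of maps given in advance. In Section 5 of \cite{Cu21} he asks whether it can be defined in CST in non-trivial cases, and whether the locales that have one can be characterized. He also asks for a single set-sized lattice from which all the compactifications of a locale can be built.

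More is known about the compact \emph{completely} regular reflection, or Stone-\v{C}ech compactification. It exists if and only if $\Hom(L,[0,1])$ is a set \cite{Cu07,Cu10}. This condition was verified for locally compact $L$ by Curi, using dependent choice, and for set-presented $L$ by Palmgren, using the type-theoretic axiom of choice (see the remarks in \cite[Section 2]{Cu10}, and \cite{vdB} for a related result from non-deterministic inductive definitions). With dependent choice the two reflections coincide. Without it Urysohn's lemma may fail, and these results do not yield the compact regular reflection.

The main result of this article, Theorem \ref{main}, removes the restriction to set-indexed families, as well as the hypothesis of strong regularity. Say that a set $P$ of opens of $L$ \emph{separates} $f:L\to M$ if some element of $P$ lies between $f^-u$ and $f^-v$ whenever $u$ is well inside $v$. We prove that a class of maps with compact regular codomains factors through one dense map of the same kind if and only if one set separates all its members. We also determine exactly which maps extend to the compactification that Curi associates with a lattice of opens.

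In Section \ref{reflection} this theorem is used to answer the three questions. The compact regular reflection exists if and only if a set separates the relation $\prec_0$ that defines strong regularity. For a strongly regular locale, this is also equivalent to the existence of a single lattice carrying all compactifications. The condition is then verified, with no choice principle, for all set-presented locales, all compact locales, and all topological spaces with a set of points and a set base. We also identify the set existence principle equivalent to the existence of the reflection for every locale.

Section \ref{realvalued} shows that a new criterion is needed: CST does not prove that $L$ has a compact regular reflection whenever $\Hom(L,[0,1])$ is a set, even for strongly regular $L$. The model is constructed in the Appendix. It uses a proper class of inaccessible cardinals, which are not needed for the corresponding result about $\CZF$.

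Several tools come from earlier work. Strong inclusions and their round ideals are due to Banaschewski \cite{B90}, and their use over set-sized lattices to Curi. Proposition \ref{ext} is a predicative point-free form of Ta\u{\i}manov's theorem \cite{T}; for the underlying passage from proximity morphisms to frame homomorphisms see \cite{BH}. Fullness is applied to a related smallness problem in \cite{Cu10}. The independence proof combines L\"auchli's counterexample to Urysohn's lemma \cite{La} with Lubarsky's idea of refuting Powerset over a class-sized Kripke frame \cite{Lu}.

\section{Principles of Constructive Set Theory}\label{sets}

The theory $\CZF^-$ has intuitionistic logic and the axioms of Extensionality, Pair, Union, Infinity, Set Induction, Restricted Separation and Strong Collection \cite{AR}. \emph{Finite} means finitely enumerable. In $\CZF^-$ the finite subsets of a set form a set, finitely many choices can be made, and sequences of sets can be defined by recursion. In particular, the closure of a set under finitely many finitary class operations is a set.

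The theory $\CZF$ adds Subset Collection. Over $\CZF^-$ this is equivalent to the following principle, which implies Exponentiation.
\medskip

\noindent\emph{Fullness:} for all sets $X,Y$ there is a set $F$ of total relations from $X$ to $Y$ such that every total set-relation from $X$ to $Y$ contains a member of $F$.
\medskip

\noindent Such an $F$ is called \emph{full}. As in \cite{Cu21}, CST is formally the system $\CZF+{}$RRS-$\bigcup$REA, whose last axiom is recalled in the Appendix. Our positive results use only one consequence of that axiom, proved coinductively in \cite[Lemma 1.1]{Cu21}. A relation $R$ is \emph{interpolative} if $xRy$ implies $xRzRy$ for some $z$.
\medskip

\noindent $\LI$: for every set-relation $R$, the union $R^\circ$ of the interpolative subsets of $R$ is a set.
\medskip

\noindent Thus $R^\circ$ is the largest interpolative subset of $R$. Results are proved in $\CZF^-$, together with any principles named in their headings. Those of Sections \ref{locales}--\ref{reflection} all hold in CST.

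\section{Locales and separating sets}\label{locales}

A \emph{locale} $L$ is a class frame with a \emph{basis}: a set $B_L\sub L$ such that, for each $x\in L$, the class $D_x=\{b\in B_L:b\leq x\}$ is a set with join $x$. Since $x\leq y$ iff $D_x\sub D_y$, order and equality in $L$ may be used in Restricted Separation. A map $f:L\to M$ is given by a frame homomorphism $f^-:M\to L$, and is determined by the restriction of $f^-$ to $B_M$, which is a set. The right adjoint of $f^-$ is $f_*x=\bigvee\{b\in B_M:f^-b\leq x\}$. The map is \emph{dense} if $f^-u=0$ implies $u=0$, and an \emph{embedding} if $f^-$ is onto.

We write $x^*$ for the pseudocomplement of $x$, and $x\prec y$ for $x^*\vee y=1$. The relation $\prec$ is a sublattice of $L\times L$ contained in $\leq$, and is preserved by frame homomorphisms. Moreover, $x\prec y$ implies $y^*\prec x^*$. For a relation $R$ on $L$, put
$$x\,\overline R\,y\iff x\leq u\ \&\ v\leq y\ \text{ for some }(u,v)\in R.$$
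Then $\overline\prec={\prec}$. The union of all interpolative subsets of $\prec$ is denoted by $\prec_0$. Following \cite{Cu21}, $L$ is \emph{strongly regular} if there is a family $si:B_L\to\Pow(B_L)$ with $a=\bigvee si(a)$ and $b\prec_0a$ for all $b\in si(a)$.

A \emph{sub-pcd-lattice} of $L$ is a \emph{set} $P\sub L$ closed under finite meets, finite joins and $^*$. Every subset of $L$ is contained in one.

A locale $M$ is \emph{compact} if every subset with join $1$ has a finite subset with join $1$. It is \emph{regular} if $v=\bigvee\{u\in B_M:u\prec v\}$ for all $v$. Neither notion depends on the basis, and we take the basis of a compact regular locale to be a sub-pcd-lattice. The following fact is standard (cf.\ \cite[Lemma 3.3]{Cu21}).

\begin{lem}\label{kr}
Let $M$ be compact regular, $V$ a subset of $M$, and $u\prec\bigvee V$. There are $n\geq0$ and elements $w_i,z_i\in B_M$, $v_i\in V$, for $i<n$, such that $w_i\prec z_i\prec v_i$ and $u\leq\bigvee_{i<n}w_i$. In particular, $u\prec v$ implies $u\prec z\prec v$ for some $z\in B_M$.
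\end{lem}

\begin{proof}
Let $W$ be the set of $w\in B_M$ such that $w\prec z\prec v$ for some $z\in B_M$ and $v\in V$. Two applications of regularity give $\bigvee W=\bigvee V$. By compactness, finitely many $w_i\in W$ satisfy $u^*\vee\bigvee_iw_i=1$, so $u\leq\bigvee_iw_i$. Choose corresponding $z_i,v_i$. For the last claim take $V=\{v\}$ and $z=\bigvee_iz_i$.
\end{proof}

A map out of $L$ with compact regular codomain will be called a \emph{test map} on $L$. A \emph{compactification} is a test map that is a dense embedding. For maps $f,k$ with domain $L$, we say that $f$ \emph{extends along} $k$, and write $f\leq k$, if $f=g\circ k$ for some $g$. If $g$ is an isomorphism, $f$ and $k$ are \emph{isomorphic}.

With any map $f:L\to M$ we associate the class relation
$$x\lhd_fy\iff x\leq f^-u\ \&\ f^-v\leq y\ \text{ for some }u\prec v\text{ in }M.$$
Since frame homomorphisms preserve $\prec$, we have ${\lhd_f}\sub{\prec}$, and
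\begin{equation}\label{mono}
f\leq k\ \Longrightarrow\ {\lhd_f}\sub{\lhd_k}.
\end{equation}
A set $P\sub L$ \emph{separates} a class relation $T$ if, whenever $xTy$, there is $p\in P$ with $x\leq p\leq y$. It separates the map $f$ if it separates $\lhd_f$.

A \emph{strong inclusion} on a sub-pcd-lattice $P$ is a set ${\lhd}\sub P^2$ such that:
\begin{enumerate}
\item[1.] $\lhd$ is a sublattice of $P^2$ containing $(0,0)$ and $(1,1)$;
\item[2.] $\overline\lhd\cap P^2={\lhd}$;
\item[3.] $x\lhd y$ implies $y^*\lhd x^*$;
\item[4.] $\lhd$ is interpolative and contained in $\prec$.
\end{enumerate}

\begin{lem}\label{test}
Let $f:L\to M$ be a test map.
\begin{enumerate}
\item[$i.$] The set $f^-[B_M]=\{f^-b:b\in B_M\}$ separates $f$, and ${\lhd_f}\sub{\prec_0}$.
\item[$ii.$] If a sub-pcd-lattice $P$ separates $f$, then ${\lhd}={\lhd_f}\cap P^2$ is a strong inclusion on $P$, and $\overline\lhd={\lhd_f}$.
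\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{kr}, the elements $u,v$ in the definition of $\lhd_f$ can be taken in $B_M$. Hence the restriction of $\lhd_f$ to any set is a set.

$i.$ By the same lemma, $x\lhd_fy$ implies $x\lhd_ff^-z\lhd_fy$ for some $z\in B_M$. This proves the first claim. It also shows that the restriction of $\lhd_f$ to $\{x,y\}\cup f^-[B_M]$ is interpolative, which proves the second.

$ii.$ Given $x\lhd_fy$, take $x\lhd_fx'\lhd_fy'\lhd_fy$, and $p\in P$ with $x'\leq p\leq y'$. Then $x\lhd_fp\lhd_fy$. This gives condition 4 and, applied twice, $\overline\lhd={\lhd_f}$. Conditions 1 and 2 are immediate. For 3, let $x\leq f^-u$, $u\prec z\prec v$ and $f^-v\leq y$. From $f^-(z^*)\vee y=1$ we get $y^*\leq f^-(z^*)$. Also $z^*\prec u^*$ and $f^-(u^*)\leq x^*$. Hence $y^*\lhd_fx^*$.
\end{proof}

\section{The extension property for classes of maps}\label{classes}

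The first two lemmas recast constructions of \cite{B90} and \cite[Section 4]{Cu21}. We include proofs, since we need them in $\CZF^-$ and need to compute the associated relations exactly.

Let $\lhd$ be a strong inclusion on a sub-pcd-lattice $P$ of $L$. An ideal $I\in\Pow(P)$ is \emph{round} if for each $x\in I$ there is $a\in I$ with $x\lhd a$. Let $\RI(P,\lhd)$ be the class of round ideals, ordered by inclusion.

\begin{lem}\label{round}
$\RI(P,\lhd)$ is a compact regular locale, and $\mu^-I=\bigvee I$ defines a dense map $\mu=\mu_{P,\lhd}:L\to\RI(P,\lhd)$ with ${\lhd_\mu}=\overline\lhd$. In particular, $P$ separates $\mu$.
\end{lem}

\begin{proof}
By conditions 1 and 2, the round ideals form a subframe of the class frame of ideals of $P$. It is compact, since a join of ideals contains $1$ only if a finite subjoin does. The map $I\mapsto\bigvee I$ is a frame homomorphism, and $\bigvee I=0$ implies $I=\{0\}$. The sets $\dn a=\{x\in P:x\lhd a\}$ are round ideals. They form a basis, since $I=\bigcup_{x\in I}\dn x$ for every round ideal $I$.

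If $x\lhd a$, take $x\lhd c\lhd b\lhd a$. Then $c^*\in\dn(x^*)$, $b\in\dn a$ and $c^*\vee b=1$, while $\dn x\cap\dn(x^*)=\{0\}$. Hence $\dn x\prec\dn a$. It follows that $\dn x\prec I$ for all $x\in I$, so the frame is regular.

If $x\lhd y$, take $x\lhd z\lhd y$. Then $x\leq\mu^-\dn z$, $\dn z\prec\dn y$ and $\mu^-\dn y\leq y$. Thus $\overline\lhd\sub{\lhd_\mu}$. Conversely, let $I\prec J$. There are $c\in I^*$ and $p\in J$ with $c\vee p=1$. As $c\wedge\bigvee I=0$, we have $\bigvee I\leq p$. By roundness $p\lhd p'\leq\bigvee J$ for some $p'$. Thus ${\lhd_\mu}\sub\overline\lhd$.
\end{proof}

\begin{lem}\label{generate}
Let $L$ be a locale.
\begin{enumerate}
\item[$i.$] If $P$ is a sub-pcd-lattice, every interpolative set $R\sub{\prec}\cap P^2$ is contained in a strong inclusion on $P$.
\item[$ii.$] If $L$ is strongly regular, there is an interpolative set $R_L\sub{\prec}$ such that every map $k$ on $L$ with $R_L\sub{\lhd_k}$ is an embedding.
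\end{enumerate}
\end{lem}

\begin{proof}
$i.$ Put $R_0=R\cup\{(0,0),(1,1)\}$. Obtain $R_{n+1}$ from $R_n$ by adding
$$(x\wedge x',y\wedge y'),\qquad(x\vee x',y\vee y'),\qquad(y^*,x^*)$$
for all $(x,y),(x',y')\in R_n$. If $z,z'$ interpolate the two given pairs in $R_n$, then $z\wedge z'$, $z\vee z'$ and $z^*$ interpolate the new pairs in $R_{n+1}$. By induction, each $R_n$ is an interpolative subset of $\prec$. So the set $S=\bigcup_nR_n$ satisfies conditions 1, 3 and 4, and $\overline S\cap P^2$ satisfies all four.

$ii.$ Each pair $(b,a)$ with $b\in si(a)$ belongs to an interpolative subset of $\prec$. Strong Collection gives a set of such subsets whose union $R_L$ contains all these pairs. If $R_L\sub{\lhd_k}$, then $b\leq k^-k_*a$ for all $b\in si(a)$. Hence $a=k^-k_*a$ for all $a\in B_L$, and $k^-$ is onto.
\end{proof}

In particular, strongly regular locales have compactifications already in $\CZF^-$. We next prove the converse of (\ref{mono}) for dense $k$ and test maps $f$.

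\begin{prop}\label{ext}
Let $k:L\to N$ be a dense map of arbitrary locales, and $f:L\to M$ a test map. Then $f$ extends along $k$ if and only if ${\lhd_f}\sub{\lhd_k}$. The extension is unique.
\end{prop}

\begin{proof}
Necessity is (\ref{mono}). Assume ${\lhd_f}\sub{\lhd_k}$, and let $h=k_*f^-:M\to N$. Then $h$ preserves finite meets, and $h0=0$ by density. We claim that
\begin{equation}\label{key}
w\prec z\ \Longrightarrow\ h(w^*)\vee hz=1\ \text{ and }\ f^-w\leq k^-hz.
\end{equation}
Take $w\prec w'\prec z$. By hypothesis there are $a\prec b$ in $N$ with $f^-w'\leq k^-a$ and $k^-b\leq f^-z$. Then $a\leq b\leq hz$, which gives the second assertion. Moreover $k^-(a^*)\wedge f^-w'=0$ and $f^-(w^*)\vee f^-w'=1$. So $k^-(a^*)\leq f^-(w^*)$, that is, $a^*\leq h(w^*)$. The first assertion now follows from $a^*\vee b=1$.

Define
$$g^-v=\bigvee\{hu:u\in B_M,\ u\prec v\}.$$
This function is monotone. It preserves finite meets, because $h$ does and because $B_M$ and $\prec$ are closed under them. To see that it preserves joins, let $u\prec\bigvee V$, and take $w_i,z_i,v_i$ as in Lemma \ref{kr}. Since $u\wedge\bigwedge_iw_i^*=0$, (\ref{key}) gives
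$$hu=hu\wedge\bigwedge_i\bigl(h(w_i^*)\vee hz_i\bigr)\leq h\Bigl(u\wedge\bigwedge_iw_i^*\Bigr)\vee\bigvee_ihz_i\leq\bigvee_{v\in V}g^-v.$$
Thus $g:N\to M$ is a map of locales. From $k^-hu\leq f^-u$ we get $k^-g^-v\leq f^-v$. Conversely, if $w\prec v$, take $z\in B_M$ with $w\prec z\prec v$. By (\ref{key}), $f^-w\leq k^-hz\leq k^-g^-v$. Regularity of $M$ now yields $f=g\circ k$.

Suppose that also $f=e\circ k$. Then $e^-u\leq hu$ for all $u$, so $e^-v\leq g^-v$ by regularity. If $u\prec v$, then $hu\wedge e^-(u^*)\leq h(u\wedge u^*)=0$ and $e^-(u^*)\vee e^-v=1$, so $hu\leq e^-v$. Hence $e=g$.
\end{proof}

For a compactification $k$, the test maps $f$ with ${\lhd_f}\sub{\lhd_k}$ form the class $\mathcal C_k$ of \cite{Cu21} (see Lemma 4.7 there). So $\mathcal C_k$ consists of \emph{all} the test maps that extend along $k$. Since $k\in\mathcal C_k$, this contains \cite[Corollary 4.9]{Cu21}.

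\begin{cor}\label{repr}
Let $P$ be a sub-pcd-lattice of $L$. A dense test map $k$ is isomorphic to $\mu_{P,\lhd}$ for some strong inclusion $\lhd$ on $P$ if and only if $P$ separates $k$.
\end{cor}

\begin{proof}
Necessity follows from Lemma \ref{round}. If $P$ separates $k$, let ${\lhd}={\lhd_k}\cap P^2$ and $\mu=\mu_{P,\lhd}$. Then ${\lhd_k}={\lhd_\mu}$ by Lemmas \ref{test} and \ref{round}. By Proposition \ref{ext} each of $k,\mu$ extends along the other, and by uniqueness the two extensions are mutually inverse.
\end{proof}

Applied to the identity, the corollary shows that a compact regular locale is determined up to isomorphism by a set-sized lattice. Test maps are therefore coded by sets. We may quantify over them and speak of classes of them.

Now assume $\LI$. For a sub-pcd-lattice $P$ of $L$, let ${\lhd_P}=({\prec}\cap P^2)^\circ$. By Lemma \ref{generate} and maximality, $\lhd_P$ is a strong inclusion. Let
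$$\gamma_P=\mu_{P,\lhd_P}:L\to\RI(P,\lhd_P).$$
For suitable $P$ this is the compactification of \cite[Theorem 4.6]{Cu21}.

\begin{thm}[$\LI$]\label{main}
Let $L$ be any locale.
\begin{enumerate}
\item[$i.$] For every sub-pcd-lattice $P$, a test map extends along $\gamma_P$ if and only if $P$ separates it. Moreover, $\gamma_P\leq k$ for every $k$ along which all these maps extend.
\item[$ii.$] Let $\mathcal C$ be any class of test maps on $L$. There is a dense test map $k$ along which every member of $\mathcal C$ extends if and only if some subset of $L$ separates every member of $\mathcal C$. The extensions are unique. If $L$ is strongly regular, $k$ can be taken to be a compactification.
\end{enumerate}
\end{thm}

\begin{proof}
$i.$ By Lemma \ref{round}, $P$ separates $\gamma_P$. This gives the minimality of $\gamma_P$ and, by (\ref{mono}), shows that $P$ separates every $f\leq\gamma_P$. Conversely, let $P$ separate the test map $f$. By Lemma \ref{test}, ${\lhd_f}\cap P^2$ is an interpolative subset of ${\prec}\cap P^2$, and
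$${\lhd_f}=\overline{{\lhd_f}\cap P^2}\sub\overline{\lhd_P}={\lhd_{\gamma_P}}.$$
So $f\leq\gamma_P$ by Proposition \ref{ext}.

$ii.$ If every member of $\mathcal C$ extends along the test map $k:L\to K$, then $k^-[B_K]$ separates them all, by Lemma \ref{test} and (\ref{mono}). Conversely, enlarge a separating set to a sub-pcd-lattice $P$ and take $k=\gamma_P$. Uniqueness is part of Proposition \ref{ext}. If $L$ is strongly regular, choose $P$ so that also $R_L\sub P^2$. Then $R_L\sub{\lhd_P}$, and $\gamma_P$ is an embedding by Lemma \ref{generate}.
\end{proof}

A set-indexed family of test maps $f_i:L\to M_i$ is separated by $\bigcup_if_i^-[B_{M_i}]$. The extension theorem of \cite{Cu21} is this special case.

\section{The compact regular reflection}\label{reflection}

A \emph{compact regular reflection} of $L$ is a test map along which every test map on $L$ extends uniquely. The next theorem gives the characterization asked for in \cite{Cu21}. It also says when one lattice carries all the compactifications of $L$.

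\begin{thm}[$\LI$]\label{char}
For every locale $L$ the following are equivalent.
\begin{enumerate}
\item[$a.$] $L$ has a compact regular reflection.
\item[$b.$] There is a set $P\sub L$ such that $x\prec_0y$ implies $x\leq p\leq y$ for some $p\in P$.
\item[$c.$] There is a sub-pcd-lattice $P$ such that every dense test map on $L$ is isomorphic to $\mu_{P,\lhd}$ for some strong inclusion $\lhd$ on $P$.
\end{enumerate}
If $L$ is strongly regular, they are also equivalent to each of the following.
\begin{enumerate}
\item[$d.$] $L$ has a largest compactification.
\item[$e.$] There is a sub-pcd-lattice $P$ such that every compactification of $L$ is isomorphic to $\mu_{P,\lhd}$ for some strong inclusion $\lhd$ on $P$.
\end{enumerate}
The reflection is $\gamma_P$, for any sub-pcd-lattice $P$ as in $b$. The implications from the other conditions to $b$ do not require $\LI$.
\end{thm}

\begin{proof}
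Assume $b$. We may take $P$ to be a sub-pcd-lattice. By Lemma \ref{test}, $P$ separates every test map. Theorem \ref{main} shows that $\gamma_P$ is the reflection, and also gives $d$ in the strongly regular case. Corollary \ref{repr} gives $c$ and $e$.

For the converses, let $x\prec_0y$, so that $(x,y)$ lies in an interpolative set $R\sub{\prec}$. If $L$ is strongly regular, we may assume $R_L\sub R$. Lemmas \ref{generate} and \ref{round} give a dense test map $k$ with $R\sub{\lhd_k}$, which is a compactification in the strongly regular case. Under $c$ or $e$, the fixed set $P$ separates $k$, and so contains an element between $x$ and $y$. Under $a$ or $d$, let $\eta:L\to K$ be the reflection or the largest compactification. Then $k\leq\eta$, so $x\lhd_\eta y$, and the fixed set $\eta^-[B_K]$ contains an element between $x$ and $y$.
\end{proof}

Condition $b$ concerns a class of pairs, each witnessed by an interpolative relation of unknown size. To verify it we shall disregard the witnesses and separate all of $\prec$. This involves only binary covers, which Fullness can handle.

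Say that $L$ has \emph{small covers} if there is a set $\mathcal U$ of subsets of $B_L$, each with join $1$, such that every subset of $B_L$ with join $1$ contains a member of $\mathcal U$.

\begin{lem}[$\CZF$]\label{full}
If $L$ has small covers, some subset of $L$ separates $\prec$.
\end{lem}

\begin{proof}
For each $C\in\mathcal U$ there is a full set of total relations from $C$ to $\{0,1\}$. Apply Strong Collection and take the union. This gives a set $F$ of subsets of $B_L\times\{0,1\}$ such that, for each $C\in\mathcal U$, every total relation from $C$ to $\{0,1\}$ contains a member of $F$ with domain $C$. Put
$$p_r=\bigvee\{b:(b,1)\in r\},\qquad P=\{p_r:r\in F\}.$$
Let $x\prec y$. Then $D_{x^*}\cup D_y$ has join $1$, so it contains some $C\in\mathcal U$. The relation
$$\{(b,0):b\in C,\ b\leq x^*\}\cup\{(b,1):b\in C,\ b\leq y\}$$
is total on $C$, so it contains some $r\in F$ with domain $C$. Then $p_r\leq y$ and $x^*\vee p_r\geq\bigvee C=1$. Hence $x\leq p_r\leq y$.
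\end{proof}

A locale $L$ is \emph{set-presented} if there is a family of sets $C(a)\sub\Pow(B_L)$, for $a\in B_L$, such that for every $U\in\Pow(B_L)$,
$$a\leq\bigvee U\iff(\exists V\in C(a))\ V\sub U.$$
In CST these include all inductively generated formal topologies \cite{A06}.

\begin{thm}[$\CZF+\LI$]\label{exist}
Every locale with small covers has a compact regular reflection. This applies to:
\begin{enumerate}
\item[$i.$] every set-presented locale;
\item[$ii.$] every compact locale;
\item[$iii.$] the locale of open subsets of any topological space with a set of points and a set base.
\end{enumerate}
\end{thm}

\begin{proof}
Since ${\prec_0}\sub{\prec}$, the first assertion follows from Lemma \ref{full} and Theorem \ref{char}. It remains to find $\mathcal U$ in the three cases.

$i.$ Let $G$ be a full set of total relations from $B_L$ to $\bigcup_aC(a)$. Let $\mathcal U$ consist of those sets $\bigcup\operatorname{ran}(r)$, with $r\in G$, whose join is $1$. If $\bigvee U=1$, the relation $\{(a,V):V\in C(a),\ V\sub U\}$ is total, so it contains some $r\in G$. Then $\bigcup\operatorname{ran}(r)\sub U$. The join of this set is above every $a\in B_L$, so the set belongs to $\mathcal U$.

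$ii.$ Take the finite subsets of $B_L$ with join $1$.

$iii.$ Let $X$ be the set of points, $B$ the base, and $G$ a full set of total relations from $X$ to $B$. Let $\mathcal U$ consist of those ranges of members of $G$ that cover $X$. If $U\sub B$ covers $X$, the total relation $\{(x,b):x\in b\in U\}$ contains some $r\in G$. The range of $r$ covers $X$ and is contained in $U$.
\end{proof}

Thus the reflection exists in CST for all discrete locales, all metric spaces, the localic reals and formal Baire space. When $\prec$ is interpolative on $L$, Theorem \ref{exist} holds in $\CZF$ alone. Indeed, if the sub-pcd-lattice $P$ separates $\prec$, then ${\prec}\cap P^2$ is already interpolative, so $\lhd_P$ is a set without appeal to $\LI$.

On the other hand, Lubarsky and Rathjen \cite{LR} proved that $\CZF^-+{}$Exponentiation does not show the Dedekind reals to form a set. By the next proposition, that theory does not give the reflection even for the discrete locale $\mathbb N$.

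\begin{prop}\label{reals}
If the discrete locale $\Pow(\mathbb N)$ has a compact regular reflection, the Dedekind reals form a set.
\end{prop}

\begin{proof}
Identify $\mathbb N$ with $Z=\{(s,t)\in\mathbb Q^2:s<t\}$. By Theorem \ref{char}, a set $P$ separates $\prec_0$ on $\Pow(Z)$. Given a Dedekind real $r$ and a rational $\theta\in[0,1]$, put
$$x_\theta=\{(s,t)\in Z:r<s+\theta(t-s)\}.$$
Since $r$ is located, $\theta<\theta'$ implies $x_\theta\prec x_{\theta'}$. So $x_0\prec_0x_1$, and $x_0\sub p\sub x_1$ for some $p\in P$. The range of the relation $p$ is the upper cut $\{t:r<t\}$. All upper cuts therefore belong to the set $\{\operatorname{ran}(p):p\in P\}$. Being the upper cut of a Dedekind real is a restricted property, and the upper cut determines the real.
\end{proof}

The independence result for Boolean locales in \cite{Cu10,Cu21} can also be turned into an equivalence. Let $\Omega=\Pow(\{\emptyset\})$. We identify $q\in\Omega$ with the proposition $\emptyset\in q$, and write $[\phi]\in\Omega$ for the truth value of a restricted formula $\phi$. For $p\in\Omega$, let $\Omega_p=\{[q\to p]:q\in\Omega\}$.

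\begin{prop}[$\CZF+\LI$]\label{all}
Every locale has a compact regular reflection if and only if $\Omega_p$ is a set for every $p\in\Omega$.
\end{prop}

\begin{proof}
The class $\Omega_p$ consists of the fixed points of the nucleus $q\mapsto[(q\to p)\to p]$. It is a locale with basis $\{1\}$, in which each $q$ has the complement $[q\to p]$. So $q\prec_0q$ for every $q\in\Omega_p$, and a set separating $\prec_0$ must be all of $\Omega_p$. This proves necessity.

Conversely, given $L$, the class $T=\bigcup_{c\in B_L}\Omega_{[c=0]}$ is a set. For $\varphi:B_L\to T$, put
$$z_\varphi=\bigvee\{b\in B_L:(\forall c\in D_b)\ \emptyset\in\varphi(c)\}.$$
By Exponentiation these elements form a set $P$. For $x\in L$, the function $\varphi(c)=[c\leq x\to c=0]$ has $z_\varphi=x^*$. So $P$ contains all pseudocomplements. Since $x\prec y$ implies $x\leq x^{**}\leq y$, it separates $\prec$, and Theorem \ref{char} applies.
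\end{proof}

\section{Real-valued maps do not suffice}\label{realvalued}

We use the following theorem of $\CZF$ from \cite[Section 2]{Cu10}: $\Hom(K,M)$ is a set whenever $K$ and $M$ are compact regular. It follows that $\Hom(L,[0,1])$ is a set if $L$ has a compact regular reflection. We now refute the converse under two hypotheses, which the Appendix shows to be jointly consistent with CST.
\medskip

\noindent(H1) There is an inhabited set $X$ with a trichotomous dense linear order without endpoints that has the following property. For every sequence $(W_n)$ of subsets of $X$ there is a finite $E\sub X$ such that, whenever the closed interval between $a$ and $b$ misses $E$, one has $a\in W_n\leftrightarrow b\in W_n$ for all $n$.
\medskip

\noindent(H2) No set contains all $q\in\Omega$ satisfying $\neg\neg q\to q$.
\medskip

Fix $X$ as in (H1) and a point $o\in X$. A subset of $X$ is \emph{open} if it is a union of intervals $(a,b)$. Define a nucleus on $\Pow(X)$ by
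$$jU=\{t\in X:(t=o\ \&\ t\in U)\ \text{ or }\ (t\neq o\ \&\ \neg\neg(t\in U))\},$$
and let $L_X=\{jU:U\text{ open}\}$, ordered by inclusion. Each $x\in L_X$ equals $j(\operatorname{int}x)$, where $\operatorname{int}x$ is the union of the intervals contained in $x$. Hence $L_X$ is a class frame, with intersections as finite meets, with joins $\bigvee_ix_i=j(\bigcup_ix_i)=j(\bigcup_i\operatorname{int}x_i)$, and with bottom $\emptyset$. The intervals are decidable subsets, so they are fixed by $j$, and they form a basis.

If $a<b<c<d$, the open set $\{t:t<b\text{ or }c<t\}$ witnesses $(b,c)\prec(a,d)$. These pairs of intervals form an interpolative set, and each $(a,d)$ is the union of the corresponding intervals $(b,c)$. So $L_X$ is strongly regular.

A \emph{scale} is a family $(x_s)$, indexed by the rationals in $[0,1]$, with $x_s\prec x_{s'}$ for $s<s'$. Complete regularity is defined like strong regularity, except that each $b\in si(a)$ must be joined to $a$ by a scale.

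\begin{lem}[H1]\label{scale}
Every scale $(x_s)$ in $L_X$ has $x_0=\emptyset$ or $x_1=X$.
\end{lem}

\begin{proof}
Take $E$ as in (H1) for the countably many sets $x_s$ and $x_s^*$. Write $a\sqsubseteq b$ if $\neg(a\in x_s\ \&\ b\notin x_{s'})$ for all $s<s'$. This relation is reflexive, and it is transitive by density of the rationals. We show that it holds between any two points.

First suppose that $e\neq a$, and that the closed interval between $e$ and $a$ contains no point of $E$ except possibly $e$. If $w$ is one of the sets $x_s,x_s^*$, then
\begin{equation}\label{spread}
e\in w\ \Longrightarrow\ \neg\neg(a\in w).
\end{equation}
Indeed, $e\in w$ implies $\neg\neg(e\in\operatorname{int}w)$. If $e\in\operatorname{int}w$, then $w$ contains a point strictly between $e$ and $a$, and so contains $a$ by the choice of $E$.

From (\ref{spread}) we get $e\sqsubseteq a$. To prove $a\sqsubseteq e$, suppose that $a\in x_s$ and $e\notin x_{s'}$, with $s<s'$. Since $j(x_s^*\cup x_{s'})=X$, we have $\neg\neg(e\in x_s^*)$. By (\ref{spread}), $\neg\neg(a\in x_s^*)$, which contradicts $a\in x_s$.

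For arbitrary $a,b$, list $E\cup\{a,b\}$ in increasing order and insert one new point in each gap. Any two consecutive points of the resulting list are related in both directions, by the case just treated. So $a\sqsubseteq b$.

Finally, $o\in j(x_{1/3}^*\cup x_{2/3})$, so $o\in x_{1/3}^*$ or $o\in x_{2/3}$ by the definition of $j$. In the first case, $a\sqsubseteq o$ gives $a\notin x_0$ for every $a$. In the second, $o\in x_1$, and $o\sqsubseteq a$ gives $\neg\neg(a\in x_1)$ for every $a$. Then $x_1=jx_1=X$.
\end{proof}

\begin{thm}[$\CZF$+H1+H2]\label{counter}
The strongly regular locale $L_X$ has the one-point locale as its compact completely regular reflection, and $\Hom(L_X,[0,1])$ is a set. However, $L_X$ has no compact regular reflection.
\end{thm}

\begin{proof}
The unique map $\tau:L_X\to\mathbf 1$ is dense, because $X$ is inhabited. Let $f:L_X\to M$ with $M$ compact completely regular, and let $u\prec v$ in $M$. The element $v$ is the join of a set of elements, each of which starts a scale ending below $v$. By compactness, finitely many of them cover $u$. The pointwise join of corresponding scales is a scale $(y_s)$ with $u\leq y_0$ and $y_1\leq v$. Lemma \ref{scale}, applied to $(f^-y_s)$, gives $f^-u=0$ or $f^-v=1$. Hence ${\lhd_f}\sub{\lhd_\tau}$, and $f$ extends uniquely along $\tau$ by Proposition \ref{ext}. In particular, $\Hom(L_X,[0,1])$ is in bijection with the set $\Hom(\mathbf 1,[0,1])$.

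For $q\in\Omega$ and an interval $I$, let $I_q=j\{t\in I:q\}\in L_X$. We claim that
$$o<a<b<c<d\ \Longrightarrow\ (b,c)_q\prec(a,d)_q.$$
The open set $Z=\{t:t<b\text{ or }c<t\text{ or }\neg q\}$ is disjoint from $\{t\in(b,c):q\}$, so $jZ\wedge(b,c)_q=0$. The set $Z\cup\{t\in(a,d):q\}$ contains $o$, and it equals $X$ if $q\vee\neg q$. Since $\neg\neg(q\vee\neg q)$, its image under $j$ is $X$. This proves the claim. For fixed $q$, the pairs in the claim form an interpolative set. They therefore belong to $\prec_0$.

Fix $o<a<b<m<c<d$. If $L_X$ had a compact regular reflection, Theorem \ref{char} would give a set $P$ separating $\prec_0$. For each $q$ there would be $p\in P$ with $(b,c)_q\sub p\sub(a,d)_q$, and hence $m\in p\leftrightarrow\neg\neg q$. The set $\{[m\in p]:p\in P\}$ would then contradict (H2).
\end{proof}

Together with Theorem \ref{char} and Theorem \ref{model} below, this gives the following.

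\begin{cor}\label{indep}
Assume that ZFC is consistent with a proper class of inaccessible cardinals. Then CST does not prove that every strongly regular $L$ for which $\Hom(L,[0,1])$ is a set has a compact regular reflection. Nor does it prove that one sub-pcd-lattice carries all the compactifications of such an $L$. For $\CZF$ in place of CST, the consistency of ZF suffices.
\end{cor}

Two questions are not settled here. One is whether $\LI$ can be dropped from Theorem \ref{exist} in general. The other is whether $L$ must have a compact regular reflection if $\Hom(L,M)$ is a set for \emph{every} compact regular $M$.

\section{Appendix: A Kripke model for Constructive Set Theory}\label{appendix}

Abbreviate $(\forall x\in a)(\exists y\in b)\phi\ \&\ (\forall y\in b)(\exists x\in a)\phi$ by $\mathbb B(a,b,\phi)$. Call a class $A$ \emph{$R$-serial} if $(\forall x\in A)(\exists y\in A)\,xRy$. The axiom RRS-$\bigcup$REA says that every set is a subset of an inhabited transitive set $U$, closed under $\bigcup$, such that:
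\begin{enumerate}
\item[(R1)] if $a\in U$ and $R$ is a total set-relation from $a$ to $U$, then $\mathbb B(a,b,xRy)$ for some $b\in U$;
\item[(R2)] if $A\sub U$ and $R\sub A^2$ are sets, $A$ is $R$-serial and $a_0\in A$, then $a_0\in A_0\sub A$ for some $R$-serial $A_0\in U$.
\end{enumerate}
The Relation Reflection Scheme RRS is (R2) for classes $A,R$, with the universe in place of $U$.

\begin{thm}\label{model}
If ZF is consistent, so is $\CZF+\mathrm{RRS}+\mathrm{H1}+\mathrm{H2}$. If ZFC is consistent with a proper class of inaccessible cardinals, RRS-$\bigcup$REA may be added.
\end{thm}

\begin{proof}
\emph{The ground model.} Mostowski's ordered model \cite[Section 4.5]{J} has a set $X$ of atoms ordered like $\mathbb Q$. It is defined by the group of order automorphisms and finite supports. It satisfies:
\begin{quote}
$(*)$ For every well-orderable set $\mathcal W$ of subsets of $X$ there is a finite $E\sub X$ such that $a\in W\leftrightarrow b\in W$ for all $W\in\mathcal W$, whenever the closed interval between $a$ and $b$ misses $E$.
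\end{quote}
Indeed, a support $E$ of a well-ordering of $\mathcal W$ supports each member of $\mathcal W$, and some automorphism fixing $E$ sends $a$ to $b$.

The Jech--Sochor theorem \cite[Theorem 6.1]{J} reproduces any prescribed iterated power set of the atoms, up to $\in$-isomorphism, in a symmetric extension of the kernel by set forcing. We thus obtain a model of ZF with a dense linear order $X$ without endpoints satisfying $(*)$. We work in this model.

If the kernel has a proper class of inaccessibles, those above the size of the forcing remain inaccessible in the full generic extension. In that case our model has arbitrarily large cardinals $\kappa>\omega$ such that:
\begin{quote}
$(**)$ every function from an element of $V_\kappa$ to $\kappa$ is bounded.
\end{quote}

\emph{Forcing.} A \emph{condition} is a finite partial function from the ordinals to $\{0,1\}$. Write $p\parallel q$ if $p\cup q$ is a condition. A \emph{name} is, recursively, a set of pairs $(z,q)$ with $z$ a name and $q$ a condition. Define
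\begin{align*}
p\Vdash x\in y\iff{}&p\Vdash x=z\text{ for some }(z,q)\in y\text{ with }q\sub p,\\
p\Vdash x=y\iff{}&p\cup q\Vdash z\in y\text{ for all }(z,q)\in x\text{ with }q\parallel p,\text{ and}\\
&p\cup q\Vdash z\in x\text{ for all }(z,q)\in y\text{ with }q\parallel p.
\end{align*}
Each instance refers only to a set of instances with names of lower rank, so the recursion is legitimate. Extend $\Vdash$ by Kripke's clauses, with conditions ordered by inclusion and quantifiers ranging over all names. In particular, $p\Vdash\exists x\,\phi(x)$ means that $p\Vdash\phi(x)$ for some name $x$.

These are the usual clauses for a Heyting-valued model over upward closed classes of conditions (cf.\ \cite{G}). The usual inductions give persistence, soundness for intuitionistic logic with equality, and
\begin{align*}
p\Vdash(\exists x\in a)\phi(x)&\iff p\Vdash\phi(z)\text{ for some }(z,q)\in a\text{ with }q\sub p,\\
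p\Vdash(\forall x\in a)\phi(x)&\iff p\cup q\Vdash\phi(z)\text{ for all }(z,q)\in a\text{ with }q\parallel p.
\end{align*}
Let $\check x=\{(\check y,\emptyset):y\in x\}$. Any condition forces a restricted formula about such names exactly when that formula is true.

A set $S$ of ordinals \emph{supports} a name if it includes the domain of every condition occurring hereditarily in that name. Every name has a support. Let $\mathbb P_S$ be the set of conditions with domain included in $S$. If $\phi$ is restricted and $S$ supports its parameters, then
\begin{equation}\label{support}
p\Vdash\phi\iff p|_S\Vdash\phi.
\end{equation}
This is proved by induction on names, and then on $\phi$. For atomic formulas and bounded quantifiers, note that $q\in\mathbb P_S$ is contained in (or compatible with) $p$ iff it is contained in (or compatible with) $p|_S$, and that $(p\cup q)|_S=p|_S\cup q$. For implication, note that if $r\supseteq p|_S$, then $p\cup r|_S$ extends $p$ and has the same restriction to $S$ as $r$.

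\smallskip
\emph{The elementary axioms.} Extensionality follows from the clause for equality, and Set Induction by induction on names. Infinity is witnessed by $\check\omega$, and Pair by $\{(x,\emptyset),(y,\emptyset)\}$. The union of $a$ is named by
$$\{(w,q\cup q'):(z,q)\in a,\ (w,q')\in z,\ q\parallel q'\}.$$
Let $\phi$ be restricted, and let $S$ support $a$ and the parameters of $\phi$. By (\ref{support}), the set $\{x\in a:\phi(x)\}$ is named by
$$\{(z,r):(z,q)\in a,\ q\sub r\in\mathbb P_S,\ r\Vdash\phi(z)\}.$$

\emph{The collection axioms.} Fix a condition $p$, a name $a$, and an arbitrary formula $\phi(x,y)$ with parameters. Say that a set $Y$ of names \emph{suffices} if, for each $(z,q)\in a$ with $q\parallel p$, some $y\in Y$ satisfies $p\cup q\Vdash\phi(z,y)$. In that case let $b_Y$ be the name consisting of all pairs $(y,q)$, with $y\in Y$, that arise in this way. The clauses for bounded quantifiers give $p\Vdash\mathbb B(a,b_Y,\phi)$.

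If $p\Vdash(\forall x\in a)\exists y\,\phi$, some set $Y$ suffices by Collection in ZF. This proves Strong Collection.

For Subset Collection, let names $a,b$ be given. Let $Y$ be the set of first components of pairs in $b$, and $Q$ the set of second components of pairs in $a$. Put $c=\{(d,\emptyset):d\sub Y\times Q\}$. Whenever $p\Vdash(\forall x\in a)(\exists y\in b)\phi$, with any values of the parameters, $Y$ suffices and $(b_Y,\emptyset)\in c$.

\smallskip
\emph{The reflection axioms.} Let $\kappa$ satisfy $(**)$, and put
$$U=\{(x,\emptyset):x\in V_\kappa\text{ is a name}\}.$$
This is forced to be inhabited, transitive and closed under unions. Any given name is forced to be a subset of $U$ once $\kappa$ is large enough.

For (R1), we may assume $a\in V_\kappa$. If $p$ forces $R$ to be total from $a$ to $U$, the set of names in $V_\kappa$ suffices for $xRy$. Apply $(**)$ to the least ranks of witnesses. Then the set $Y$ of names in some $V_\alpha$, with $\alpha<\kappa$, suffices as well, and $b_Y\in V_\kappa$.

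For (R2), let $p$ force its hypotheses, where we may assume $a_0\in V_\kappa$. Let $T$ be the set of names $x\in V_\kappa$ with $p\Vdash x\in A$. For each $x\in T$ there is $y\in T$ with $p\Vdash xRy$. Choose $\alpha_0<\kappa$ with $a_0\in V_{\alpha_0}$. Let $\alpha_{n+1}>\alpha_n$ be least such that every $x\in T\cap V_{\alpha_n}$ has such a $y$ in $V_{\alpha_{n+1}}$. By $(**)$, all the $\alpha_n$ and their supremum $\alpha$ are below $\kappa$. Then $p$ forces $A_0=(T\cap V_\alpha)\times\{\emptyset\}$ to be as required.

The same argument, with the class of all names and Replacement in place of $(**)$, proves RRS. It uses no inaccessibles.

\smallskip
\emph{Hypothesis} (H1). The name $\check X$, with its order, is forced to be an inhabited trichotomous dense linear order without endpoints. Regard a sequence of subsets as a subset of $\mathbb N\times X$. Given a name $W$ with support $S$, put
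$$W_{n,p}=\{a\in X:p\Vdash(\check n,\check a)\in W\}\qquad(n\in\omega,\ p\in\mathbb P_S).$$
Since $\omega\times\mathbb P_S$ is well-orderable, $(*)$ gives one finite $E$ for all these sets. Suppose that the closed interval between $a$ and $b$ misses $E$. By (\ref{support}), the same conditions force $(\check n,\check a)\in W$ and $(\check n,\check b)\in W$. Hence $\check E$ is forced to witness (H1) for $W$.

\smallskip
\emph{Hypothesis} (H2). For an ordinal $\xi$, consider the name $t_\xi=\{(\emptyset,\{(\xi,1)\})\}$. It is forced to belong to $\Omega$, and $r\Vdash\emptyset\in t_\xi$ iff $r(\xi)=1$. If $r\Vdash\neg\neg(\emptyset\in t_\xi)$, then no extension of $r$ takes the value $0$ at $\xi$, so $r(\xi)=1$. Thus $\neg\neg t_\xi\to t_\xi$ is forced.

Suppose that $p$ forces a name $c$ to contain all truth values with this property. Let $S$ support $c$, and take $\xi\notin S\cup\operatorname{dom}(p)$. Then $p\Vdash t_\xi=z$ for some name $z$ supported by $S$. Hence $p\cup\{(\xi,1)\}\Vdash\emptyset\in z$, and $p\Vdash\emptyset\in z$ by (\ref{support}). It follows that $p\Vdash\emptyset\in t_\xi$, although $\xi\notin\operatorname{dom}(p)$. So there are no such $p$ and $c$, and (H2) is forced.

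All the required axioms are forced, and no condition forces a contradiction.
\end{proof}

\end{document}
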